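\documentclass[aps,prb,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\diag}{{\rm diag\,}}
\newcommand{\tr}{{\rm tr\,}}
\newcommand{\trg}{{\rm trg\,}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}

\title{The Supersymmetric Harish--Chandra Integral for
       ${\rm UOSp}(k_1/2k_2)$\\ from a Triangular Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guhr and Kohler extended the Harish--Chandra formula to the unitary
orthosymplectic supergroup ${\rm UOSp}(k_1/2k_2)$ by solving a radial
eigenvalue equation. We give a short proof for all $k_1$ and $k_2$
which uses neither such an equation nor the formula for ordinary
groups. It consists of one change of variables, whose Jacobian matrix
is triangular, and a Gaussian limit.
\end{abstract}

\maketitle

\section{Introduction}
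\label{sec1}

For a compact connected semi--simple Lie group, the Fourier transform
of an adjoint orbit is a finite sum over the Weyl group
$\mathcal{W}$. This is Harish--Chandra's formula~\cite{HC},
\begin{equation}
\int \exp\left(\tr U^{-1}sUr\right) d\mu(U)
  = \sum_{w\in\mathcal{W}}
    \frac{\exp\left(\tr s\,w(r)\right)}{\Pi(s)\Pi(w(r))} \ .
\label{hcf}
\end{equation}
Here, $s$ and $r$ belong to a Cartan subalgebra, $\Pi$ is the product
of the positive roots, and the Haar measure $d\mu(U)$ is suitably
normalized. The unitary case was found independently by Itzykson and
Zuber~\cite{IZ}. Many proofs are collected in Ref.~\onlinecite{McS}.

The analogue for the unitary supergroup ${\rm U}(k_1/k_2)$ goes back
to Guhr~\cite{TG,GGT} and to Alfaro, Medina and Urrutia~\cite{AMU}.
Serganova and Zirnbauer expected such a formula for every classical
supergroup, see Refs.~\onlinecite{MRZ,GK}. Guhr and Kohler~\cite{GK}
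derived it for ${\rm UOSp}(k_1/2k_2)$. They compute the radial part of
the Laplacean on the superalgebra, verify that the square root of the
radial Berezinian is harmonic, separate the eigenvalue equation, and
select a solution by its symmetries.

In this note, we prove their result without any of these steps. A
triangular change of variables introduces a parameter $t$ into the
integrand and leaves the integral unchanged. For $t\to\infty$, only
one Gaussian integral for each element of the Weyl group remains.
Sending a free parameter to infinity is the familiar strategy of the
localization proofs~\cite{BIS,WIT} of the Duistermaat--Heckman
formula~\cite{DH}. Our contribution is the explicit change of
variables, which makes the general theory unnecessary. The result is
stated and proved in Sec.~\ref{sec2}. In Sec.~\ref{sec3}, we compare
with earlier methods.

\section{The supergroup integral and its proof}
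\label{sec2}

We fix the notation in Sec.~\ref{sec21} and state the formula in
Sec.~\ref{sec22}. The change of variables is carried out in
Sec.~\ref{sec23}, the limit in Sec.~\ref{sec24}. We take for granted
only the root decomposition of the superalgebra~\cite{KAC} and the
basic rules of Berezin integration~\cite{BER}.

\subsection{The supergroup ${\rm UOSp}(k_1/2k_2)$ and its roots}
\label{sec21}

The complex supergroup ${\rm OSp}(k_1/2k_2)$ is defined by $u^TLu=L$,
where
\begin{equation}
L=\diag(1_{k_1},\tau\otimes 1_{k_2}) \ , \qquad
\tau=\left[\begin{array}{cc} 0 & 1\\ -1 & 0\end{array}\right] \ .
\end{equation}
We write the elements of its superalgebra $\g$ as supermatrices with
commuting entries in the diagonal blocks and anticommuting entries in
the other two. The bracket is then the commutator, and the supertrace
$\trg$ is cyclic. The body of a quantity is obtained by setting all
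Grassmann variables to zero.

An integral over ${\rm UOSp}(k_1/2k_2)$ is a Berezin integral in which
the body of $u$ runs over the compact connected group
$K={\rm SO}(k_1)\times{\rm USp}(2k_2)$. Reality conditions on the
Grassmann variables play no role, because such a variable and its
conjugate are integrated independently. The invariant measure
$d\mu(u)$ is the Berezinian volume element of $du\,u^{-1}$. It is
fixed up to a constant and is holomorphic on the complex
supergroup. We do not need its explicit form~\cite{CZ}.

Put $l=[k_1/2]$. The Cartan subalgebra $\h$ consists of the matrices
\begin{equation}
s=\diag(is_{11}\tau,\ldots,is_{l1}\tau,0,
        is_{12},\ldots,is_{k_22},-is_{12},\ldots,-is_{k_22}) \ ,
\label{cartan}
\end{equation}
where the entry $0$ is present only for odd $k_1$. We allow complex
$s_{p1}$ and $s_{p2}$. The roots $\alpha(s)$ are
\begin{equation}
\begin{array}{ll}
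\text{even:} & \pm s_{p1}\pm s_{q1} \ , \quad
               \pm is_{p2}\pm is_{q2} \quad (p<q) \ , \quad
               \pm 2is_{p2} \ , \\
\text{odd:}  & \pm s_{p1}\pm is_{q2} \ ,
\end{array}
\label{roots}
\end{equation}
together with the even roots $\pm s_{p1}$ and the odd roots
$\pm is_{p2}$ if $k_1$ is odd. We call $s$ regular if no root vanishes
on it. Each root space carries one coordinate, which is commuting for
an even root and anticommuting for an odd one. The supertrace pairs
the root space of $\alpha$ non--degenerately with that of $-\alpha$,
and it vanishes between the former and all other root spaces or $\h$.

We order the roots lexicographically by the coefficients of
$s_{11},\ldots,s_{l1},is_{12},\ldots,is_{k_22}$. This gives
$\g=\n_-\oplus\h\oplus\n_+$, and we write $x=x_-+x_0+x_+$
accordingly. The component of $x$ in a root space is denoted by
$x_\alpha$. Commutation with $\n_+$ raises the roots and commutation
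with $\n_-$ lowers them. The word triangular always refers to this
order. The role of $\Pi$ is taken by
\begin{equation}
\pi(s)=\frac{\prod_{\alpha>0,\ {\rm even}}\alpha(s)}
            {\prod_{\alpha>0,\ {\rm odd}}\alpha(s)} \ .
\label{pi}
\end{equation}
Thus, a triangular linear map of $\n_+$ with diagonal entries
$\alpha(s)$ has the superdeterminant $\pi(s)$.

Hermitean conjugation preserves $\h$ and exchanges the root spaces of
the even roots $\alpha$ and $-\alpha$. Hence, if $x\in\g$ is an
ordinary Hermitean matrix, then $x_-=x_+^\dagger$ and $x_0$ is
Hermitean. By Eqs.~(\ref{cartan}) and~(\ref{roots}), all roots, even
and odd, are then real on $x_0$.

Finally, let $\mathcal{N}$ be the normalizer of $\h$ in $K$. Its
connected components are labelled by the elements $w$ of the Weyl
group $\mathcal{W}$ of $K$, which act by $w(s)=msm^{-1}$ with
$m\in\mathcal{N}$. They permute the $s_{p1}$, permute the $s_{p2}$,
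and change signs. For even $k_1$, the number of sign changes among the
$s_{p1}$ must be even.

\subsection{Statement of the formula}
\label{sec22}

We shall prove that there is a constant $C\neq 0$ such that, for all
regular $s,r\in\h$,
\begin{equation}
\chi(s,r) := \int\limits_{u\in{\rm UOSp}(k_1/2k_2)}
   \exp\left(\trg u^{-1}sur\right)d\mu(u)
 = C\sum_{w\in\mathcal{W}}
   \frac{\exp\left(\trg s\,w(r)\right)}{\pi(s)\pi(w(r))} \ .
\label{main}
\end{equation}
As $\chi$ is an entire function, this determines it for all $s$ and
$r$. Replacing $s$ by $is$ and writing out the sum, see
Appendix~\ref{appA}, one obtains the two formulae of
Ref.~\onlinecite{GK}. They read
\begin{equation}
\chi(is,r)=\frac{1}{l!\,k_2!}
 \frac{\bigl(\det[\cos(2s_{p1}r_{q1})]+\det[i\sin(2s_{p1}r_{q1})]\bigr)
       \det[-2i\sin(2s_{p2}r_{q2})]}{B(s)B(r)}
\label{even}
\end{equation}
for even $k_1$ and
\begin{equation}
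\chi(is,r)=\frac{1}{l!\,k_2!}
 \frac{\det[i\sin(2s_{p1}r_{q1})]\det[2\cos(2s_{p2}r_{q2})]}{B(s)B(r)}
\label{odd}
\end{equation}
for odd $k_1$, with
\begin{equation}
B(s)=2^{k_2}\,
 \frac{\prod_{p<q}(s_{p1}^2-s_{q1}^2)\prod_{p<q}(s_{p2}^2-s_{q2}^2)}
      {\prod_{p,q}(s_{p1}^2+s_{q2}^2)}
 \times\begin{cases}
   \prod_{p=1}^{k_2}s_{p2} & \text{for even $k_1$,}\\
   \prod_{p=1}^{l}s_{p1}   & \text{for odd $k_1$.}
 \end{cases}
\label{B}
\end{equation}
As in Ref.~\onlinecite{GK}, the numerical prefactors amount to a
choice of the normalization of $d\mu(u)$. This choice is possible
because $C\neq 0$.

\subsection{Triangular change of variables}
\label{sec23}

After clearing denominators, both sides of Eq.~(\ref{main}) are entire
in $s$ and $r$. It therefore suffices to treat regular
skew--Hermitean $s$ and regular Hermitean $r$. We define
\begin{equation}
\kappa=\diag(1_{k_1},-1_{2k_2}) \ , \qquad a=\kappa r \ , \qquad
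A=uau^{-1} \ , \qquad R=uru^{-1} \ .
\label{defs}
\end{equation}
The matrix $a$ arises from $r$ by reversing the signs of the $r_{p2}$,
so it is again a regular Hermitean element of $\h$. For $u\in K$, the
matrix $A$ is Hermitean. Hence $\alpha(A_0)$ is real, while
$\alpha(s)$ is imaginary, and
\begin{equation}
|\alpha(s+tA_0)|\ \ge\ |\alpha(s)|\ >\ 0
\qquad\text{for all roots $\alpha$, all real $t$ and all $u\in K$.}
\label{nopole}
\end{equation}
We claim that, for all real $t$,
\begin{equation}
\pi(s)\chi(s,r)=\int \pi(s+tA_0)\,
   \exp\left(\trg sR-t\,\trg A_+R_-\right)d\mu(u) \ .
\label{key}
\end{equation}

For the proof, we replace $u$ by
\begin{equation}
v_t(u)=nu \ , \qquad\text{where}\qquad
n\in\exp(\n_+) \quad\text{solves}\quad n^{-1}sn=s-tA_+ \ .
\label{sub}
\end{equation}
Such an $n$ exists and is unique. Indeed, for $y\in\n_+$, the matrix
$e^{-y}se^{y}-s$ lies in $\n_+$, and its component $\alpha$ is
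$\alpha(s)y_\alpha$ plus a polynomial in the $y_\beta$ with
$\beta<\alpha$. Solving root by root, we find $n=e^y$ as a polynomial
in the entries of $tA_+$, with $n=1$ for $t=0$. Writing $v=v_t(u)$, we
have
\begin{equation}
v^{-1}sv=u^{-1}(s-tA_+)u \ ,
\label{conj}
\end{equation}
so that $\trg v^{-1}svr$ is the exponent in Eq.~(\ref{key}).

The Berezinian $d\mu(v)/d\mu(u)$ is the superdeterminant of the linear
map which takes $c=\delta u\,u^{-1}$ to
\begin{equation}
c'=\delta v\,v^{-1}=ncn^{-1}+\delta n\,n^{-1} \ .
\end{equation}
Since $\delta n\,n^{-1}\in\n_+$, this map preserves $\n_+$. On
$\g/\n_+$ it is conjugation with $n$, which is triangular with unit
diagonal. For $c\in\n_+$, we vary Eq.~(\ref{conj}) and use
$\delta A=[c,A]$. This gives
\begin{equation}
n^{-1}[s,c']\,n=[s-tA_+,c]+t[A,c]_+=[s+tA_0,c]+t[A_-,c]_+ \ .
\label{vary}
\end{equation}
The terms with $A_+$ have cancelled. As a function of $c$, the right
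hand side is therefore triangular with diagonal entries
$\alpha(s+tA_0)$. As a function of $c'$, the left hand side is
triangular with diagonal entries $\alpha(s)$. By Eq.~(\ref{nopole}),
the differential of $v_t$ is invertible along $K$, and
\begin{equation}
d\mu(v)=\frac{\pi(s+tA_0)}{\pi(s)}\,d\mu(u) \ .
\label{ber}
\end{equation}

The map $v_t$ moves the domain of integration into the complex
supergroup. By Cauchy's theorem, this does not change the integral. To
see this in superspace, write
$\exp(\trg v^{-1}svr)\,d\mu(v)=f_t(x)\,dx$ in local coordinates $x$
for $u$. As the differential of $v_t$ is invertible, there is a unique
complex vector field $\xi$ with
$v_{t+\varepsilon}(x)=v_t(x+\varepsilon\xi)+O(\varepsilon^2)$. The
chain rule for Berezinians gives
$\partial f_t/\partial t=\sum_j\pm\,\partial(\xi_jf_t)/\partial x_j$,
with the minus sign for anticommuting $x_j$. This total divergence
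integrates to zero, because $K$ is compact and has no boundary. Hence
the integral keeps its value at $t=0$, which proves Eq.~(\ref{key}).

\subsection{Gaussian limit}
\label{sec24}

We let $t\to+\infty$ in Eq.~(\ref{key}) and put $Q=\trg A_+R_-$. For
$u\in K$, all matrices are block diagonal, with $A_+=\kappa R_+$ and
$R_-=R_+^\dagger$. The factor $\kappa$ turns the supertrace into a
trace, so that the body of $Q$ is
\begin{equation}
\tr R_+R_+^\dagger\ \ge\ 0 \ .
\label{pos}
\end{equation}
It vanishes exactly if $uru^{-1}\in\h$. Since $r$ is regular, this
means $u\in\mathcal{N}$. Outside any neighborhood of $\mathcal{N}$,
the body of $Q$ exceeds some $\delta>0$. There, by
Eq.~(\ref{nopole}), every coefficient in the Grassmann expansion of
the integrand is bounded by $e^{-\delta t}$ times a polynomial in
$t$. This region does not contribute to the limit, and we remove it
with a smooth cutoff.

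Near $\mathcal{N}$, we use the coordinates $u=e^zm$. Here,
$m\in\mathcal{N}$ and $z\in\n_-\oplus\n_+$, and the commuting part of
$z$ is small and skew--Hermitean. Right invariance gives
$d\mu(u)=\rho(z)\,dz\,dm$ with $\rho(0)\neq0$, where $dm$ is the Haar
measure of $\mathcal{N}$. We let the cutoff depend on $z$ only and
absorb it in $\rho$. On the component $w$ of $\mathcal{N}$, we put
$a'=w(a)$ and $r'=w(r)$. Then $A=e^za'e^{-z}$ and $R=e^zr'e^{-z}$ do
not depend on $m$, and
\begin{equation}
Q=Q_w(z)+O(z^3) \ , \qquad
Q_w(z)=-\sum_{\alpha>0}\alpha(a')\alpha(r')\,\trg z_\alpha z_{-\alpha} \ .
\label{hess}
\end{equation}
For an even root we have $z_{-\alpha}=-z_\alpha^\dagger$. Since
$a'=\kappa r'$, its term in $Q_w$ equals
$\alpha(r')^2\,\tr z_\alpha z_\alpha^\dagger$. Hence $Q_w$ is positive
definite in the commuting variables.

We now rescale all variables, commuting and anticommuting, by
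$z\to z/\sqrt{t}$. This multiplies $dz$ by $t^{-\nu}$, where $\nu$ is
the number of even positive roots minus the number of odd ones. But
$\nu$ is also the degree of $\pi$, and thus
\begin{equation}
t^{-\nu}\pi(s+tA_0)=\pi(s/t+A_0)\to\pi(a') \ , \qquad
\trg sR\to\trg sr' \ , \qquad tQ\to Q_w(z) \ .
\label{lim}
\end{equation}
The convergence is dominated if the neighborhood is small enough. The
body of $tQ$ is then bounded below by half the body of $Q_w$. As $Q$
is even, each of the other terms in $tQ$ contains $j\ge2$ Grassmann
variables, with a coefficient $O(t^{1-j/2})$. The coefficients of the
remaining factors are bounded as well, because $a'$ is regular. So
all coefficients of the integrand are bounded by a fixed Gaussian, and
\begin{equation}
\pi(s)\chi(s,r)=C'\sum_{w\in\mathcal{W}}
  \pi(a')\exp\left(\trg sr'\right)\int\exp\left(-Q_w(z)\right)dz \ ,
\label{gauss}
\end{equation}
where $C'\neq0$ is $\rho(0)$ times the volume of one component of
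$\mathcal{N}$.

The last integral factorizes over the positive roots. Up to non--zero
constants which depend only on $\alpha$, an even root contributes
$1/\bigl(\alpha(a')\alpha(r')\bigr)$ and an odd root contributes
$\alpha(a')\alpha(r')$. The integral is therefore a fixed non--zero
multiple of $1/\bigl(\pi(a')\pi(r')\bigr)$. The factor $\pi(a')$
cancels, and Eq.~(\ref{gauss}) becomes Eq.~(\ref{main}). This
completes the proof.

\section{Summary and conclusions}
\label{sec3}

We obtained the Harish--Chandra integral for ${\rm UOSp}(k_1/2k_2)$
from the identity~(\ref{key}), which rests on the cancellation in
Eq.~(\ref{vary}). Even and odd $k_1$ are treated together. The
ordinary integrals over ${\rm SO}(k_1)$ and ${\rm USp}(2k_2)$ are not
assumed, they are the cases $k_2=0$ and $k_1=0$. In contrast to
Ref.~\onlinecite{GK}, there is no radial Laplacean and no harmonic
equation for $B(s)$ to verify. Nor does one have to single out a
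solution of an eigenvalue equation. That step is delicate for rank
larger than one, since all $r$ with the same value of $\trg r^2$ lead
to the same equation and to the same symmetries in $s$.

Several ingredients have close relatives. For ordinary groups,
integrals over cycles in a complex orbit were studied by
Rossmann~\cite{ROS} and by Schmid and Vilonen~\cite{SV}, and
Libine~\cite{LIB} evaluated them by deforming the cycle towards the
fixed points. The map~(\ref{sub}) is a deformation of this kind.
Gaussian integrals over triangular matrices were connected with
Harish--Chandra integrals in Refs.~\onlinecite{EP,PEDZ}, by way of
complex matrix models. General localization theorems in superspace are
due to Schwarz and Zaboronsky~\cite{SZ}, Lavaud~\cite{LAV}, and
Serganova and Vaintrob~\cite{SEVA}. None of these results is used
above. We are not aware of an earlier appearance of the
substitution~(\ref{sub}) with its Berezinian~(\ref{ber}).

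Superspace adds two obstacles to a deformation argument. The
supertrace is indefinite, and the odd roots put poles into the
Berezinian. The choice $a=\kappa r$ removes both: it gives the
positivity~(\ref{pos}), and it keeps $a$ Hermitean, so that the poles
are avoided by Eq.~(\ref{nopole}).

\appendix

\section{Sum over the Weyl group}
\label{appA}

We deduce Eqs.~(\ref{even}) and~(\ref{odd}) from Eq.~(\ref{main}).
Inserting the roots into Eq.~(\ref{pi}) shows that $\pi(s)$ and
$\pi(is)$ are non--zero constant multiples of $B(s)$. For odd $k_1$,
the odd roots $is_{p2}$ cancel the even roots $2is_{p2}$ up to a
constant. Moreover,
$\trg sr=2\sum_ps_{p1}r_{p1}+2\sum_ps_{p2}r_{p2}$. Hence
$B(s)B(r)\chi(is,r)$ is a non--zero constant times
\begin{equation}
\sum_{w\in\mathcal{W}}\frac{B(r)}{B(w(r))}
 \exp\Bigl(2i\sum_{p=1}^{l}s_{p1}w(r)_{p1}\Bigr)
 \exp\Bigl(2i\sum_{p=1}^{k_2}s_{p2}w(r)_{p2}\Bigr) \ .
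\end{equation}
This is a product of two sums over signed permutations, one for each
set of variables $r_{pj}$, $j=1,2$. Every transposition reverses the
sign of $B$. A sign change of $r_{pj}$ does so exactly if this
variable occurs in the last factor of Eq.~(\ref{B}). The sum over all
signed permutations is $\det[2i\sin(2s_{pj}r_{qj})]$ in that case and
$\det[2\cos(2s_{pj}r_{qj})]$ otherwise. For odd $k_1$, this gives
Eq.~(\ref{odd}). For even $k_1$ and $j=1$, only even numbers of sign
changes are allowed, which yields half the sum of the two
determinants. This gives Eq.~(\ref{even}). In both cases, the
remaining non--zero constant is absorbed in $d\mu(u)$.

\end{document}
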